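\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[WCG Banach lattices beyond order continuity]{Weakly compact generation of Banach lattices beyond order continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a Banach lattice $X$ is generated as a band by a weakly compact set, then its order continuous part $X^a$ is WCG. Thus $X$ is WCG whenever $X/X^a$ is separable, and we prove that every nonseparable Banach lattice occurs as $X/X^a$ for some counterexample. We also characterize the positively complemented sublattices, and the order continuous sublattices, of Banach lattices generated as lattices by a weakly compact set. Such a lattice can contain $\ell_\infty$, which answers a question of Avil\'es, Guirao, Lajara, Rodr\'iguez and Tradacete. It can also be Dedekind complete, or Asplund, without being WCG.
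\end{abstract}

\maketitle

\section{The problem and its background}

A Banach space is \emph{weakly compactly generated} (WCG) if it is the closed linear span of a weakly compact set. In a Banach lattice one may also use the order to generate the space, and our aim is to determine when this makes a difference. We write $L(A)$, $I(A)$ and $B(A)$ for the closed sublattice, the closed ideal and the band generated by a set~$A$.

\begin{definition}[\cite{AGLRT}]
A Banach lattice $X$ is called LWCG (resp. IWCG, BWCG) if $X=L(K)$ (resp. $X=I(K)$, $X=B(K)$) for some weakly compact set $K\subset X$.
\end{definition}

Each property in the list WCG, LWCG, IWCG, BWCG implies the next one, and J.~Diestel asked whether the first two coincide. The main theorem of Avil\'es, Guirao, Lajara, Rodr\'iguez and Tradacete \cite[Theorem~3.1]{AGLRT} says that all four coincide for order continuous Banach lattices. Later, Avil\'es, Rodr\'iguez and Tradacete \cite{ART} answered Diestel's question in the negative: for $1<p\le2$ and uncountable $\Gamma$, the free Banach lattice $FBL[\ell_p(\Gamma)]$ is LWCG and contains a subspace isomorphic to $\ell_1(\Gamma)$. For $p>2$ this lattice is WCG \cite{ATV}. See \cite{OTTT} for more on the free case.

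These results leave open how much order continuity is really needed. Two further classes were singled out in \cite{AGLRT}. For Dedekind $\sigma$-complete lattices, LWCG would imply WCG if no LWCG lattice had a sublattice isomorphic to $\ell_\infty$, and the authors asked whether this is so. For lattices not containing $C[0,1]$, they reduced the problem to the Asplund case. We know of no earlier solution in either class.

Our results are arranged as follows.

Section~\ref{s:dwc} introduces the main tool, disjointly weakly compact sets.

In Section~\ref{s:part} we prove that the order continuous part $X^a$ of \emph{any} BWCG Banach lattice $X$ is WCG (Theorem~\ref{t:part}). We then find the exact range of the resulting criterion: \emph{a Banach lattice $Q$ is separable if and only if every BWCG lattice $X$ with $X/X^a=Q$ is WCG} (Theorem~\ref{t:range}). The theorem of \cite{AGLRT} is the case $Q=\{0\}$.

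In Section~\ref{s:signs} we show that the positively complemented sublattices of LWCG lattices are exactly the lattices generated as ideals by a disjointly weakly compact set (Theorem~\ref{t:compl}). They include $\ell_\infty$ and, in fact, every Banach lattice with order continuous dual. We also give LWCG lattices which are not WCG and are Dedekind complete (Example~\ref{e:ded}) or Asplund (Example~\ref{e:asp}). The first example shows that two auxiliary statements of \cite{AGLRT} do not hold as stated (Remark~\ref{r:corr}).

In Section~\ref{s:more} we obtain two more extensions of the theorem of \cite{AGLRT}. An order continuous lattice is a sublattice of an IWCG lattice if and only if it is a subspace of a WCG space (Theorem~\ref{t:her}). An IWCG lattice is WCG if it is spanned by order intervals which are weakly compact or separable (Theorem~\ref{t:sep}).

Our terminology follows \cite{AB,LT,MN}, and results of \cite{AGLRT} are numbered as in its arXiv version. Scalars are real, operators are bounded, and sublattices and ideals are closed unless we say otherwise. The solid hull of $A$ is $\sol(A)$, and $A_+$ is the set of positive elements of $A$. We shall use that $I(A)=\overline{\spn}(\sol(A))$ and $B(A)=A^{\perp\perp}$. For a cardinal $\kappa$, we denote by $\mu_\kappa$ the Haar probability on $\{-1,1\}^\kappa$ and by $r_\gamma$ $(\gamma<\kappa)$ the coordinate functions.

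\section{Disjointly weakly compact sets}\label{s:dwc}

Given a Banach lattice $X$, put $\Phi_X:=(B_{X^*})_+$. For $\varphi\in X^*_+$, let $L_1(\varphi)$ be the AL-space obtained from the seminorm $\varphi(|x|)$ by passing to the quotient and completing. The natural map $j_\varphi:X\to L_1(\varphi)$ is a lattice homomorphism with dense range, and $\|x\|=\sup_{\varphi\in\Phi_X}\|j_\varphi x\|$.

A family $(x_\gamma)_{\gamma\in\Gamma}$ in a Banach space is \emph{weakly null} if $(x^*(x_\gamma))_\gamma\in c_0(\Gamma)$ for every continuous functional $x^*$. In this case $\{x_\gamma:\gamma\in\Gamma\}\cup\{0\}$ is weakly compact. We need three standard facts.
\begin{enumerate}
\item[(F1)] Every WCG space is the closed span of a weakly null family (\cite{AL}, cf. \cite[Chapter~6]{HMVZ}).
\item[(F2)] A weakly null family in a separable space has only countably many nonzero members.
\item[(F3)] Every operator from a WCG space into $\ell_\infty$ has separable range.
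\end{enumerate}
Here (F2) follows by testing against a total sequence of functionals, and (F3) holds because weakly compact subsets of $\ell_\infty$ are separable. Note also that countably many weakly compact sets can be rescaled so that their union with $\{0\}$ is weakly compact.

A bounded subset $D$ of a Banach lattice is \emph{disjointly weakly compact} if every disjoint sequence in $\sol(D)$ is weakly null (see \cite{XCL}). Relatively weakly compact sets have this property \cite[Theorem~4.34]{AB}. So does $B_X$ when $X^*$ is order continuous \cite[Theorem~2.4.14]{MN}. The next description is classical, cf. \cite[Theorem~4.36]{AB}.

\begin{lemma}\label{l:dwc}
A bounded set $D\subset X$ is disjointly weakly compact if and only if for every $\varphi\in X^*_+$ and $\eps>0$ there is $u\in X_+$ such that
\begin{equation}\label{eq:dwc}
\varphi\big((|x|-u)^+\big)\le\eps\quad\text{for all }x\in D.
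\end{equation}
In particular, this property is preserved by scalar multiples, by solid and convex hulls, and by positive operators.
\end{lemma}

\begin{proof}
If \eqref{eq:dwc} holds and $(x_n)$ is disjoint in $\sol(D)$, then $\varphi(|x_n|)\le\varphi(|x_n|\wedge u)+\eps$ and $\sum_n\varphi(|x_n|\wedge u)\le\varphi(u)$. This gives the ``if'' part.

Suppose that no $u$ satisfies \eqref{eq:dwc} for some $\varphi$ and $\eps$. Choose recursively $y_n\in\{|x|:x\in D\}$ with $\varphi((y_{n+1}-4^n\sum_{i\le n}y_i)^+)>\eps$, and put $y:=\sum_n2^{-n}y_n$. The vectors
\[
x_n:=\Big(y_{n+1}-4^n\sum_{i\le n}y_i-2^{-n}y\Big)^+\in\sol(D)
\]
are disjoint \cite[Lemma~4.35]{AB}, and $\varphi(x_n)\ge\eps-2^{-n}\varphi(y)$. So $D$ is not disjointly weakly compact.

The last assertion follows from the convexity of $x\mapsto\varphi((|x|-u)^+)$ and from the inequality $(|Tx|-Tu)^+\le T((|x|-u)^+)$ for positive $T$.
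\end{proof}

\section{The order continuous part}\label{s:part}

Recall that $X^a$ is the largest ideal of $X$ whose norm is order continuous. It consists of those $x$ for which $[0,|x|]$ is weakly compact, and every disjoint sequence in such an interval is norm null (see \cite[Section~2.4]{MN}).

\begin{theorem}\label{t:part}
Let $X$ be a Banach lattice such that $X=B(D)$ for some disjointly weakly compact set $D$. Then $X^a$ is WCG. In particular, this holds whenever $X$ is BWCG.
\end{theorem}

\begin{proof}
We adapt the maximal disjoint family argument of \cite[Theorem~3.1]{AGLRT}. The point is that $\sol(D)\cap X^a$ is still disjointly weakly compact, although $D$ itself may miss $X^a$ altogether.

Let $A$ be a maximal disjoint set of nonzero vectors in $\sol(D)_+\cap X^a$, and let $0<y\in X^a$. Since $D^\perp=\{0\}$, there is $x\in D$ with $y\wedge|x|>0$. This vector belongs to $\sol(D)_+\cap X^a$, so by maximality it is not disjoint from $A$, and hence neither is $y$. Thus $A$ generates $X^a$ as a band. Ideals of an order continuous lattice are bands \cite[Corollary~2.4.4]{MN}, whence $X^a=\overline{\spn}(\sol(A))$.

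Every sequence in $\sol(A)$ has a subsequence which either lies in a single interval $[-a,a]$ with $a\in A$, or is disjoint. In the first case it has a weakly convergent subsequence because $a\in X^a$. In the second case it is weakly null because $\sol(A)\subset\sol(D)$. So $\sol(A)$ is relatively weakly compact.
\end{proof}

The following result says exactly which quotients $X/X^a$ allow us to pass from $X^a$ to $X$.

\begin{theorem}\label{t:range}
For a Banach lattice $Q$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is separable;
\item[(ii)] every BWCG Banach lattice $X$ such that $X/X^a$ is lattice isometric to $Q$ is WCG.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. For a Banach lattice $E$, let $\mathcal R(E):=\ell_\infty(E)/c_0(E)$ and let $\pi:\ell_\infty(E)\to\mathcal R(E)$ be the quotient map. The first lemma is a lattice version of the usual pull-back construction of twisted sums (cf. \cite{CG}).

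\begin{lemma}\label{l:pull}
Let $Q$ be a Banach lattice, $E$ an AL-space with a weak unit, and $T:Q\to\mathcal R(E)$ a lattice homomorphism with $\|T\|\le1$. Then there exist a BWCG Banach lattice $X$ and an operator $S:X\to\ell_\infty(E)$ such that $X/X^a$ is lattice isometric to $Q$ and $\pi(S(X))=T(Q)$.
\end{lemma}

\begin{proof}
For $i=(\varphi,u,n)\in\Phi_Q\times Q_+\times\N$, let $E_i$ be the band generated by $j_\varphi u$ in $L_1(\varphi)$. Let $J_i:Q\to E_i$ be $j_\varphi$ followed by the band projection. Denote by $F$ and $F_0$ the $\ell_\infty$-sum and the $c_0$-sum of the $E_i$. Then $Jq:=(J_iq)_i$ defines a contractive lattice homomorphism $J:Q\to F$, and
\[
X:=\big\{(q,y,z)\in Q\oplus_\infty\ell_\infty(E)\oplus_\infty F:\ \pi y=Tq,\ z-Jq\in F_0\big\}
\]
is a Banach lattice. The first coordinate is a lattice homomorphism which maps $B_X$ onto $B_Q$. Its kernel is $N:=\{0\}\times c_0(E)\times F_0$. Hence $X/N$ is lattice isometric to $Q$, and $S(q,y,z):=y$ satisfies $\pi(S(X))=T(Q)$.

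The ideal $N$ is a $c_0$-sum of AL-spaces, so $N\subset X^a$. Conversely, let $x=(q,y,z)\in X$ with $q\neq0$. Pick $\varphi\in\Phi_Q$ with $\varphi(|q|)>0$ and put $i_n:=(\varphi,|q|,n)$. Then
\begin{equation}\label{eq:z}
\lim_{n\to\infty}\|z_{i_n}\|=\varphi(|q|)>0.
\end{equation}
The vectors $|z_{i_n}|$, regarded as elements of $N$, form a disjoint sequence in $[0,|x|]$ which is not norm null. Therefore $X^a=N$.

Finally, choose a weak unit of norm at most one in each summand of $N$. These vectors form a weakly null family. If $(q,y,z)\in X$ is disjoint from all of them, then $y=0$ and $z=0$, and so $q=0$ by \eqref{eq:z}. Hence $X$ is BWCG.
\end{proof}

The second lemma is an analogue of Parovi\v{c}enko's theorem (see \cite{AT} for related universality results). We use a theorem of Farah and Shelah \cite[Theorem~1.5]{FS}: \emph{every reduced product of a sequence of metric structures modulo the Fr\'echet ideal is countably saturated}. The basic model theory involved can be found in \cite{BBHU}.

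\begin{lemma}\label{l:par}
Every Banach lattice $G$ of density character at most $\omega_1$ is lattice isometric to a sublattice of $\mathcal R(L_1[0,1])$.
\end{lemma}

\begin{proof}
Assume first that $G$ is separable. Choose $\varphi_n\in\Phi_G$ with $\limsup_n\varphi_n(|x|)=\|x\|$ for all $x\in G$. Each $L_1(\varphi_n)$ is a separable AL-space, so it can be identified with a sublattice of $L_1[0,1]$. Then $x\mapsto\pi((j_{\varphi_n}x)_n)$ is the required embedding.

In general, regard the unit ball of a Banach lattice as a metric structure with the operations $0$, $(x+y)/2$, $|x|$ and $tx$ for rational $|t|\le1$. An embedding of unit balls in this language extends to an isometric lattice embedding. The unit ball $M$ of $\mathcal R(L_1[0,1])$ is the reduced power of $B_{L_1[0,1]}$, so it is countably saturated.

By the separable case, every finite part of the atomic diagram of $B_G$ can be satisfied in $M$. The compactness and L\"owenheim--Skolem theorems give an embedding of $B_G$ into a structure $M'$ of density character at most $\omega_1$ which is elementarily equivalent to $M$. Enumerate a dense subset of $M'$ in order type at most $\omega_1$, and realize in $M$ the type of each point over its countably many predecessors. This embeds $M'$, and hence $B_G$, into $M$.
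\end{proof}

From now on we fix a family $(A_\gamma)_{\gamma<\omega_1}$ of infinite subsets of $\N$ with pairwise finite intersections. Our use of it is modelled on the example of Johnson and Lindenstrauss \cite{JL}.

\begin{proof}[Proof of Theorem~\ref{t:range}]
(i)$\Rightarrow$(ii). The space $X$ is the closed span of $X^a$ and a countable set, and $X^a$ is WCG by Theorem~\ref{t:part}.

(ii)$\Rightarrow$(i). Let $Q$ be nonseparable. We choose $E$ and $T$ so that the lattice $X$ of Lemma~\ref{l:pull} is not WCG. If $Q$ is not WCG, take $E=\mathbb R$ and $T=0$; then $X$ is not WCG because $Q$ is a quotient of it. So assume that $Q$ is WCG.

\emph{Case 1: $L_1(\varphi)$ is nonseparable for some $\varphi\in\Phi_Q$.} The AL-space $L_1(\varphi)$ is WCG. Applying Lemma~\ref{l:dwc} to a generating weakly compact set and to the functional that gives the norm on the positive cone, we see that $L_1(\varphi)$ is generated as an ideal by a sequence. So it has a weak unit. By the theorems of Kakutani and Maharam (see \cite{La}), it has a band lattice isometric to $E:=L_1(\mu_\kappa)$ for some $\kappa\ge\omega_1$. This gives a contractive lattice homomorphism $V:Q\to E$ with dense range.

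Let $f\in E$ depend only on the coordinates in a finite set $s$. Write $f^\gamma$ for the function obtained from $f$ by setting the $\gamma$-th coordinate equal to $1$. Then $\|f^\gamma\|\le2\|f\|$, and $f^\gamma=f$ for $\gamma\notin s$. Define $Rf:=\pi((y_n)_n)$, where
\[
y_n:=\begin{cases}f^\gamma&\text{if $\gamma$ is the unique element of $s\cap\omega_1$ with $n\in A_\gamma$,}\\ f&\text{if there is no such unique element.}\end{cases}
\]
Enlarging $s$ changes only finitely many $y_n$, so $R$ is well defined. For fixed $s$, each map $f\mapsto y_n$ is a lattice homomorphism of norm at most $2$. Hence $R$ extends to a lattice homomorphism $R:E\to\mathcal R(E)$ with $\|R\|\le2$. Put $T:=\frac12RV$.

Coordinatewise integration $U:\ell_\infty(E)\to\ell_\infty$ induces an operator $\widehat U:\mathcal R(E)\to\ell_\infty/c_0$, and $\widehat URr_\gamma=\chi_{A_\gamma}+c_0$ for all $\gamma<\omega_1$. These classes are at mutual distance one. Since $V$ has dense range, $\widehat UT(Q)$ is nonseparable. This space is the image of $US(X)$ in $\ell_\infty/c_0$, so $US$ has nonseparable range. By (F3), $X$ is not WCG.

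\emph{Case 2: $L_1(\varphi)$ is separable for every $\varphi\in\Phi_Q$.} By (F1), $Q$ is the closed span of a weakly null family $(x_\gamma)_{\gamma\in\Gamma}$ of nonzero vectors, and $\Gamma$ is uncountable. Fix $\Gamma_0\subset\Gamma$ of cardinality $\omega_1$. For each $\beta\in\Gamma_0$ pick $\varphi_\beta\in\Phi_Q$ with $\varphi_\beta(|x_\beta|)>0$. Consider the contractive lattice homomorphism
\[
V:Q\to\Big(\bigoplus_{\beta\in\Gamma_0}L_1(\varphi_\beta)\Big)_\infty,\qquad Vq:=(j_{\varphi_\beta}q)_\beta .
\]
By (F2), each $j_{\varphi_\beta}$ vanishes on all but countably many $x_\gamma$. Hence $Vx_\gamma\ne0$ for exactly $\omega_1$ indices $\gamma$. So $\overline{V(Q)}$ has density character at most $\omega_1$, and it is nonseparable by (F2) again.

Put $E:=L_1[0,1]$. Composing $V$ with the embedding of Lemma~\ref{l:par} gives $T:Q\to\mathcal R(E)$ with nonseparable range. Then $S(X)$ is nonseparable as well. Since $\ell_\infty(E)$ is linearly isometric to a subspace of $\ell_\infty$, (F3) shows that $X$ is not WCG.
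\end{proof}

\section{Applications of random signs}\label{s:signs}

Rademacher functions are weakly null, while their moduli are constant. A related contrast underlies the counterexample of \cite{ART}. Here we multiply \emph{every} vector of a large set by a new Rademacher function, which makes the set weakly null without changing the moduli.

\begin{theorem}\label{t:compl}
For a Banach lattice $X$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $X=I(D)$ for some disjointly weakly compact set $D\subset X$;
\item[(ii)] $X$ is lattice isometric to a sublattice of an LWCG Banach lattice, and this sublattice is the range of a positive contractive projection;
\item[(iii)] there is a positive operator with dense range from an IWCG Banach lattice into $X$.
\end{enumerate}
If they hold, then $X$ is also lattice isometric to a sublattice of a Dedekind complete Banach lattice all of whose ideals are LWCG.
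\end{theorem}

We first describe the ambient space. Fix an infinite cardinal $\theta$ at least as large as $|\Phi_X|$ and the density character of $X$. Put $\kappa:=2^\theta$ and
\[
Z:=\Big(\bigoplus_{\varphi\in\Phi_X}L_1(\varphi)\Big)_\infty,\qquad
\widetilde Z:=\Big(\bigoplus_{\varphi\in\Phi_X}L_1\big(\mu_\kappa;L_1(\varphi)\big)\Big)_\infty .
\]
Both are $\ell_\infty$-sums of AL-spaces, so they are Dedekind complete. We regard $X$ as a sublattice of $Z$ through $x\mapsto(j_\varphi x)_\varphi$, and $Z$ as the sublattice of constant functions in $\widetilde Z$. Coordinatewise Bochner integration is a positive projection $\E:\widetilde Z\to Z$, and $\|f\|=\|\E|f|\,\|$ for all $f\in\widetilde Z$.

Each summand of $\widetilde Z$ has cardinality at most $\kappa^{\omega}=\kappa$, so $|\widetilde Z|\le\kappa^\theta=\kappa$. A Bochner integrable function on $\{-1,1\}^\kappa$ depends on countably many coordinates. Hence each $f\in\widetilde Z$ depends only on the coordinates in some set $s(f)\subset\kappa$ with $|s(f)|\le\theta$.

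Fix a well-ordering $\prec$ of $\widetilde Z_+$ of type at most $\kappa$. Since $\theta<\kappa$, we can choose recursively ordinals $\gamma(f)<\kappa$ such that
\begin{equation}\label{eq:new}
\gamma(f)\notin\bigcup_{g\preceq f}s(g)\ \cup\ \{\gamma(g):g\prec f\}.
\end{equation}
For $f\in\widetilde Z_+$ define $f^\sharp:=r_{\gamma(f)}f\in\widetilde Z$. Note that $|f^\sharp|=f$.

\begin{lemma}\label{l:dom}
For every $\Lambda\in\widetilde Z^*$ there is $\psi\in Z^*_+$ such that $|\Lambda(f)|\le\psi(\E|f|)$ for all $f\in\widetilde Z$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda\ge0$ and $\|\Lambda\|=1$. The convex set $C:=\{\E f:f\in\widetilde Z_+,\ \Lambda(f)\ge1\}$ misses the open unit ball of $Z$. So there is $\psi_0\in Z^*$ with $\psi_0\ge1$ on $C$. By homogeneity, $\psi:=|\psi_0|$ satisfies $\Lambda(f)\le\psi(\E f)$ for all $f\geq0$, which suffices.
\end{proof}

\begin{lemma}\label{l:signs}
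Let $D\subset Z$ be disjointly weakly compact, and let $W$ be the set of positive elements of its solid hull in $\widetilde Z$. Then $(f^\sharp)_{f\in W}$ is weakly null in $\widetilde Z$.
\end{lemma}

\begin{proof}
Fix $\Lambda\in\widetilde Z^*$ and $\eps>0$, and take $\psi$ as in Lemma~\ref{l:dom}. By Lemma~\ref{l:dwc} there is $u\in Z_+$ with $\psi((|x|-u)^+)\le\eps$ for all $x\in D$. If $0\le f\le|x|$ with $x\in D$, then $\E((f-u)^+)\le(|x|-u)^+$. Therefore
\begin{equation}\label{eq:tail}
\psi\big(\E((f-u)^+)\big)\le\eps\quad\text{for all }f\in W.
\end{equation}

Suppose that $f_1\prec\dots\prec f_m$ in $W$ satisfy $\sigma_k\Lambda(f_k^\sharp)\ge2\eps$ for some signs $\sigma_k$. Put $\gamma_k:=\gamma(f_k)$ and $h_k:=f_k\wedge u$. We claim that
\begin{equation}\label{eq:khin}
\E\Big|\sum_{k=1}^m\sigma_kr_{\gamma_k}h_k\Big|\le\sqrt m\,u .
\end{equation}

This can be checked in each coordinate $\varphi$. Identify the band generated by $u_\varphi$ in $L_1(\varphi)$ with $L_1(\nu)$ for a finite measure $\nu$, so that $u_\varphi$ becomes the constant $1$. The $\varphi$-th coordinate of $h_k$ becomes a jointly measurable function $h_k(t,\omega)$ with values in $[0,1]$, which depends on $t\in\{-1,1\}^\kappa$ only through $s(f_k)$. For $k<l$, condition \eqref{eq:new} shows that $r_{\gamma_k}h_k(\cdot,\omega)h_l(\cdot,\omega)$ does not depend on the coordinate $\gamma_l$. Hence the functions $r_{\gamma_k}h_k(\cdot,\omega)$ are orthogonal in $L_2(\mu_\kappa)$, and they have norm at most one. The Cauchy--Schwarz inequality yields \eqref{eq:khin}.

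Since $f_k=h_k+(f_k-u)^+$, from \eqref{eq:tail} and \eqref{eq:khin} we get
\[
2\eps m\le\Lambda\Big(\sum_{k=1}^m\sigma_kf_k^\sharp\Big)\le\sqrt m\,\psi(u)+\eps m .
\]
Thus $m\le(\psi(u)/\eps)^2$, and $|\Lambda(f^\sharp)|\ge2\eps$ for only finitely many $f\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compl}]
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $T:I(K)\to X$ be positive with dense range, where $K$ is weakly compact. Then $D:=T(\sol(K))$ is disjointly weakly compact by Lemma~\ref{l:dwc}, and its span is dense in $X$.

(i)$\Rightarrow$(ii). By Lemma~\ref{l:dwc}, $D$ is disjointly weakly compact in $Z$. Let $W$ be as in Lemma~\ref{l:signs}, and let $Y_0$ be the sublattice of $\widetilde Z$ generated by $\{w^\sharp:w\in W\cap X\}$. That lemma shows that $Y_0$ is LWCG. It contains the vectors $|w^\sharp|=w$ for $w\in W\cap X$, whose span is dense in $X$. So $X\subset Y_0$.

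The $X$-valued functions on $\{-1,1\}^\kappa$ depending on finitely many coordinates form a (not necessarily closed) sublattice of $\widetilde Z$. This sublattice contains the generators of $Y_0$, and $\E$ maps it into $X$. Therefore $\E$ restricts to a positive contractive projection from $Y_0$ onto $X$.

For the last assertion, let $Y:=\overline{\spn}(W)$ be the ideal generated by $D$ in $\widetilde Z$. It is Dedekind complete and contains $X$. Let $J$ be an ideal of $Y$ and $y\in J_+$. If $z\in\spn(W)$, then $z^+\wedge y$ is at least as close to $y$ as $z$ is. Moreover, $z^+\wedge y\in\spn(J\cap W)$ by the Riesz decomposition property. Hence $J=\overline{\spn}(J\cap W)$. For $f\in J\cap W$ we have $f^\sharp\in J$ and $|f^\sharp|=f$. So $J=L(\{f^\sharp:f\in J\cap W\})$, which is LWCG by Lemma~\ref{l:signs}.
\end{proof}

\begin{corollary}
Every IWCG Banach lattice, and every Banach lattice with order continuous dual, is lattice isometric to a sublattice of a Dedekind complete LWCG Banach lattice. This applies to all $C(K)$ spaces, and in particular to $\ell_\infty$.
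\end{corollary}

\begin{proof}
Take $D$ to be a generating weakly compact set in the first case, and the unit ball in the second.
\end{proof}

For $\ell_\infty$ the construction takes a very simple form.

\begin{example}\label{e:ded}
The dual Banach lattice $X=\ell_\infty(L_2(\mu_{\mathfrak c}))$ is Dedekind complete and has a sublattice lattice isometric to $\ell_\infty$. All its ideals, including $X$ itself, are LWCG, but $X$ is not WCG.
\end{example}

\begin{proof}
The lattice $X$ is the dual of $\ell_1(L_2(\mu_{\mathfrak c}))$. The sequences of constant functions form a copy of $\ell_\infty$, onto which integration projects. So $X$ is not WCG, by (F3).

We have $|X|=\mathfrak c$, and each $f\in X$ depends on countably many coordinates. So we can choose $\gamma(f)<\mathfrak c$ for $f\in(B_X)_+$ as in \eqref{eq:new}. The vectors $f^\sharp=r_{\gamma(f)}f$ are then orthogonal in each copy of $L_2(\mu_{\mathfrak c})$. Consequently $\|\sum a_ff^\sharp\|\le(\sum a_f^2)^{1/2}$ for finitely supported scalars, and $(f^\sharp)$ is weakly null. Every ideal $J$ equals $L(\{f^\sharp:f\in(B_J)_+\})$.
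\end{proof}

The density character $\mathfrak c$ of this example is the smallest possible. Indeed, a Dedekind $\sigma$-complete LWCG lattice which is not WCG cannot be order continuous, so it contains $\ell_\infty$ \cite[Theorem~4.51]{AB}.

\begin{remark}\label{r:corr}
Theorem~3.7 of \cite{AGLRT} asserts that a Dedekind complete sublattice $Z$ is LWCG whenever $I(Z)$ is LWCG. Corollary~3.8 there deduces that a Dedekind $\sigma$-complete lattice is WCG if all its ideals are LWCG. Example~\ref{e:ded} contradicts both statements, since $\ell_\infty$ is not LWCG \cite[Corollary~2.8]{AGLRT}.

The proof of that theorem extends by density a lattice homomorphism onto $Z$ defined on the non-closed ideal generated by $Z$. Such a homomorphism need not be bounded: when $Z$ consists of the constants in $L_1[0,1]$, it is a character of $L_\infty[0,1]$. The main theorem of \cite{AGLRT} does not depend on these two statements.
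\end{remark}

Our next example settles the Asplund case. It also shows that separability of $X/X^a$ cannot be relaxed to order continuity, even for LWCG lattices.

\begin{example}\label{e:asp}
There is an Asplund LWCG Banach lattice $X$ which is not WCG and such that $X/X^a$ is lattice isomorphic to $c_0(\omega_1)$.
\end{example}

\begin{proof}
Put $H:=L_2(\mu_{\omega_1})$. For $\gamma<\omega_1$ let $x_\gamma:=(\chi_{A_\gamma}(n)r_\gamma)_n\in\ell_\infty(H)$. The vectors $\pi(x_\gamma^+)$ and $\pi(x_\gamma^-)$, $\gamma<\omega_1$, are pairwise disjoint in $\mathcal R(H)$. For finitely supported scalars we have
\[
\Big\|\sum_\gamma\big(a_\gamma\pi(x_\gamma^+)+b_\gamma\pi(x_\gamma^-)\big)\Big\|=\max_\gamma\Big(\frac{a_\gamma^2+b_\gamma^2}2\Big)^{1/2}.
\]
So their closed span $Q$ is a sublattice lattice isomorphic to $c_0(\omega_1)$. Let $X:=\pi^{-1}(Q)$.

If $x\in X\setminus c_0(H)$, the coordinates of $|x|$ give a disjoint sequence in $[0,|x|]$ which is not norm null. Hence $X^a=c_0(H)$. Both $c_0(H)$ and $Q$ are Asplund, so $X$ is Asplund by the three-space property (see \cite{CG}).

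The family $(x_\gamma)$ is weakly null, because $\|\sum a_\gamma x_\gamma\|\le(\sum a_\gamma^2)^{1/2}$. Together with the WCG space $c_0(H)$ it generates $X$ as a lattice, so $X$ is LWCG. Finally, coordinatewise integration $X\to\ell_\infty$ sends $2x_\gamma^+$ to $\chi_{A_\gamma}$. By (F3), $X$ is not WCG.
\end{proof}

\section{Further positive results}\label{s:more}

Order continuous \emph{ideals} of IWCG lattices are WCG, by the proof of Theorem~\ref{t:part}. For \emph{sublattices} this fails, as shown in \cite[Example~5.1]{AGLRT} using a space of Argyros and Mercourakis \cite{AM}. The exact statement is the following.

\begin{theorem}\label{t:her}
For an order continuous Banach lattice $X$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $X$ is isomorphic to a subspace of a WCG Banach space;
\item[(ii)] $X$ is lattice isomorphic to a sublattice of an IWCG Banach lattice;
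\item[(iii)] $X$ is lattice isometric to a sublattice of an order continuous WCG Banach lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i) and (ii). Fix a maximal disjoint family $(u_\gamma)_{\gamma\in\Gamma}$ of positive norm one vectors in $X$. We shall pass through the following condition, of the kind used in \cite{FMZ} to characterize subspaces of WCG spaces:
\begin{enumerate}
\item[$(*)$] for every $\eps>0$, the set $\Gamma$ is a countable union of sets $\Delta$ such that $\{\gamma\in\Delta:\varphi(u_\gamma)>\eps\}$ is finite for each $\varphi\in\Phi_X$.
\end{enumerate}

(i) or (ii)$\Rightarrow(*)$. Let $G$ be the ambient space, with the embedding normalized so that $\|x\|\le\|x\|_G$ on $X$. Let $K$ be a weakly compact set generating $G$ in the relevant sense. Let $C$ be the closed absolutely convex hull of $K$ under (i), and the convex hull of $\sol(K)$ under (ii). In both cases $\bigcup_nnC$ is dense in $G$. So $\Gamma$ is the union of the sets
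\[
\Delta_n:=\{\gamma\in\Gamma:u_\gamma\in nC+\tfrac\eps2B_G\}.
\]
Suppose that $\varphi\in\Phi_X$ and $\varphi(u_{\gamma_k})>\eps$ for distinct $\gamma_1,\gamma_2,\dots\in\Delta_n$. Pick $c_k\in nC$ with $\|u_{\gamma_k}-c_k\|_G\le\eps/2$.

Under (i), disjointness gives $\|\sum a_ku_{\gamma_k}\|\ge\eps\sum|a_k|$, and so $\|\sum a_kc_k\|_G\ge\frac\eps2\sum|a_k|$. This is impossible, because $nC$ is weakly compact.

Under (ii), extend $\varphi$ to an element of $B_{G^*}$ and let $\psi$ be the modulus of the extension. By Lemma~\ref{l:dwc} there is $v\in G_+$ with $\psi((|c_k|-v)^+)\le\eps/4$ for all $k$. Then $\eps<\psi(u_{\gamma_k})\le\psi(u_{\gamma_k}\wedge v)+3\eps/4$ for all $k$. This contradicts $\sum_k\psi(u_{\gamma_k}\wedge v)\le\psi(v)$.

$(*)\Rightarrow$(iii). We split each $u_\gamma$ into countably many disjoint pieces, as suggested by the example in \cite{AM}. Let $P_\gamma$ be the band projection onto $B(\{u_\gamma\})=I(\{u_\gamma\})$. Then $x=\sum_\gamma P_\gamma x$ for all $x\in X$ \cite[Proposition~1.a.9]{LT}. For $m\ge1$ and $t\in[0,1]$ put
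\[
g_m(t):=\min\{t,2^{1-m}\}-\min\{t,2^{-m}\}.
\]
Thus $\sum_mg_m(t)=t$ and $\sum_{m>M}g_m(t)\le2^{-M}$, while $g_m(t)=0$ for $t\le2^{-m}$. For $\varphi\in\Phi_X$ define positive functionals
\[
\varphi_m:=\sum_{\gamma:\ \varphi(u_\gamma)>0}\frac{g_m(\varphi(u_\gamma))}{\varphi(u_\gamma)}\,\varphi\circ P_\gamma .
\]
Since $\varphi\circ P_\gamma=0$ whenever $\varphi(u_\gamma)=0$, we have $\sum_m\varphi_m=\varphi$ pointwise. Also $\varphi_m(u_\gamma)=g_m(\varphi(u_\gamma))$.

On the vector lattice of order bounded sequences $(x_m)$ in $X$, consider the lattice seminorm $\sup_{\varphi\in\Phi_X}\sum_m\varphi_m(|x_m|)$. Form the associated Banach lattice, and let $Y$ be the closure in it of the finitely supported sequences. Let $Jx$ be the class of the constant sequence $x$, and $J_mx$ the class of the sequence with $x$ in the $m$-th place and zeros elsewhere. Then $J$ is an isometric lattice embedding. If $|x|\le u_\gamma$, then
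\[
\Big\|Jx-\sum_{m\le M}J_mx\Big\|\le\sup_{\varphi\in\Phi_X}\sum_{m>M}g_m(\varphi(u_\gamma))\le2^{-M}.
\]
Such vectors $x$ span a dense subspace of $X$, so $J(X)\subset Y$.

Next we check that $Y$ is order continuous. Let $y=\sum_{m\le M}J_mx_m$ with $x_m\ge0$. The set $\sum_{m\le M}J_m[0,x_m]$ is weakly compact. It is dense in $[0,y]$, as one sees by truncating finitely supported approximations. So $[0,y]$ is weakly compact and $y\in Y^a$. These vectors $y$ span a dense subspace of $Y$, whence $Y=Y^a$.

Finally, $Y$ is generated as an ideal by the vectors $J_mu_\gamma$. Fix $m$, and let $\Delta$ be one of the sets given by $(*)$ for $\eps=2^{-m}$. The functions $h_\gamma(\varphi):=g_m(\varphi(u_\gamma))$, $\gamma\in\Delta$, are uniformly bounded and $w^*$-continuous on $\Phi_X$. At each point all but finitely many of them vanish, so they form a weakly null family in $C(\Phi_X,w^*)$. For finitely supported $a_\gamma\ge0$ we have
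\[
\Big\|\sum_\gamma a_\gamma J_mu_\gamma\Big\|=\Big\|\sum_\gamma a_\gamma h_\gamma\Big\|_\infty .
\]
By Mazur's theorem, every infinite subfamily of $(J_mu_\gamma)_{\gamma\in\Delta}$ has convex combinations of arbitrarily small norm. So this family is weakly null. There are only countably many pairs $(m,\Delta)$, hence $Y$ is IWCG. By Theorem~\ref{t:part}, $Y$ is WCG.
\end{proof}

In particular, $\ell_1(\omega_1)$ is not a sublattice of any IWCG lattice, although by \cite{ART} it is isomorphic to a subspace of an LWCG one.

Our last result covers both the order continuous case and the case of separable order intervals. In the latter case it improves \cite[Corollary~5.6]{AGLRT}, which also assumes that the order intervals of $X^*$ are $w^*$-separable and that $X$ does not contain $C[0,1]$.

\begin{theorem}\label{t:sep}
Let $X$ be an IWCG Banach lattice which is the closed span of those intervals $[0,u]$ that are weakly compact or separable. Then $X$ is WCG.
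\end{theorem}

\begin{proof}
Let $X^s$ be the set of all $x$ such that $[0,|x|]$ is separable. By the Riesz decomposition property, $X^s$ is a solid linear subspace, and so is the dense subspace $X^a+X^s$. By (F1), $X=I(\{x_\gamma:\gamma\in\Gamma\})$ for some weakly null family $(x_\gamma)$.

For $i=(\gamma,m)\in\Gamma\times\N$, approximate $|x_\gamma|$ from below by a positive element of $X^a+X^s$ and decompose it. This gives $s_i\in X^s$ with $0\le s_i\le|x_\gamma|$ and $\mathrm{dist}(|x_\gamma|-s_i,X^a)<1/m$. Then $X$ is the closed span of $X^a$ and the intervals $[0,s_i]$.

We claim that each $s=s_i$ is disjoint from all but countably many $x_\gamma$. Since $[0,s]$ is separable, there is $\varphi\in\Phi_X$ which is strictly positive on $[0,s]\setminus\{0\}$. The set $j_\varphi[0,s]$ is dense in $[0,j_\varphi s]$, so the band generated by $j_\varphi s$ in $L_1(\varphi)$ is separable. Let $P$ be the projection onto this band. By (F2), $Pj_\varphi x_\gamma=0$ for all but countably many $\gamma$. For these $\gamma$ we have $\varphi(|x_\gamma|\wedge s)=0$, and hence $|x_\gamma|\wedge s=0$. This proves the claim.

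Join $i$ and $i'$ when $s_i\wedge s_{i'}\ne0$. By the claim, the resulting graph has countable components. So $\Gamma\times\N$ is a countable union of sets $\Delta$ on which the $s_i$ are pairwise disjoint. Choose a dense sequence $(y_{i,k})_k$ in each $[0,s_i]$. For fixed $\Delta$ and $k$, the family $(y_{i,k})_{i\in\Delta}$ is disjoint and lies in the solid hull of the relatively weakly compact set $\{x_\gamma:\gamma\in\Gamma\}$. Therefore it is weakly null. These countably many families, together with $X^a$, span a dense subspace of $X$. Since $X^a$ is WCG by Theorem~\ref{t:part}, so is $X$.
\end{proof}

Two points remain open. We have no intrinsic description of \emph{all} sublattices of LWCG lattices, only of the positively complemented ones and the order continuous ones. Also, Theorem~\ref{t:range} concerns BWCG lattices, and we have not determined all $Q$ for which every LWCG lattice with $X/X^a=Q$ is WCG.

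\end{document}
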